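\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ti}{\tilde}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\del}{\partial}
\newcommand{\So}{\mathring{S}}
\newcommand{\Hess}{\bar\nabla^{2}_{F}}
\newcommand{\Hesso}{\mathring{\bar\nabla}^{2}_{F}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

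\begin{document}

\title[Level-set stability of the Wulff shape]{An elementary proof of level-set stability for the Wulff shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Scheuer and Zhang which bounds the distance of a closed hypersurface from a Wulff shape by the $L^{p}$-norm of the traceless $F$-Hessian of a level-set function. The almost umbilicity theorem of De Rosa and Gioffr\`e, on which the original proof rests, is replaced by an integration along line segments. No elliptic theory, limiting procedure or linearization is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Round spheres are the only closed, connected and totally umbilic hypersurfaces of $\bbR^{n+1}$, $n\geq 2$. In anisotropic geometry the same role is played by a strictly convex hypersurface $\cW$, the {\it Wulff shape}, see \cite{HeLi,Palmer}. Stability versions of these {\it rigidity theorems} were proved, among others, by De Lellis and M\"uller \cite{DM} and Perez \cite{Perez} for the sphere, and by De Rosa and Gioffr\`e \cite{DG19,DG21} for the Wulff shape.

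Scheuer \cite{Scheuer} turned the isotropic estimate into one for level sets, in which the deficit is the traceless Hessian of a defining function. Scheuer and Zhang \cite{SZ} obtained the anisotropic counterpart and deduced stability in the Heintze-Karcher inequality, in Alexandrov's theorem and in Serrin's problem. For the first two problems, sharp estimates have since been derived from the torsion equation \cite{GP}. The level-set theorem, in contrast, does not require the function to solve any equation. The purpose of this note is to prove it by elementary means.

We need some notation, which is explained fully in Section~\ref{sec:prelim}. The support function $F$ of $\cW$ is called an {\it elliptic integrand}, and a {\it Wulff sphere} is a set $x_{0}+\rho\cW$ with $\rho\neq 0$. A hypersurface with unit normal $\ti\nu$ and Euclidean area measure $\ti\mu$ has the anisotropic normal $\nu=D^{\sharp}F(\ti\nu)$, the anisotropic Weingarten operator $S=d\nu$ and the anisotropic area $d\mu=F(\ti\nu)\,d\ti\mu$. Here $D^{\sharp}$ is the Euclidean gradient. We write $\Hess f$ for the $F$-Hessian, mark traceless parts by a ring, and denote the Hausdorff distance by $\dist$. The following is \cite[Thm.~1.1]{SZ}.

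\begin{thm}\label{thm:main}
Let $p>n\geq 2$, $C_{0}\geq 1$ and let $F$ be an elliptic integrand. There is a constant $C=C(n,F,p,C_{0})$ with the following property. Consider a closed, connected $C^{2}$-hypersurface $M\subset\bbR^{n+1}$, a one-sided neighbourhood $\cU$ of $M$, and $f\in C^{2}(\overline\cU)$ with $f_{|M}=0$ and $Df\neq0$ on $\overline\cU$, whose level sets
\[
M_{t}=\{\abs f=t\},\qquad 0\leq t\leq T:=\max_{\overline\cU}\abs f,
\]
foliate $\overline\cU$. Put $m=\min\big(\mu(M)^{\frac1n}\min_{\overline\cU}\abs{D^{\sharp}f},\,T\big)$. If
\begin{equation}\label{eq:curv}
\mu(M)^{\frac{p-n}{np}}\max_{0\leq t\leq T}\|S\|_{p,M_{t}}\leq C_{0}
\end{equation}
and
\begin{equation}\label{eq:small}
\|\Hesso f\|_{p,\cU}^{\frac{p}{p+1}}<\frac1C\,\mu(M)^{\frac{n+1-2p}{n(p+1)}}\,m^{\frac{p}{p+1}},
\end{equation}
then some Wulff sphere $\mathbf W$ satisfies
\begin{equation}\label{eq:concl}
\dist(M,\mathbf W)\leq C\,\mu(M)^{\frac{3p-n}{n(p+1)}}\,m^{-\frac{p}{p+1}}\,\|\Hesso f\|_{p,\cU}^{\frac{p}{p+1}}.
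\end{equation}
\end{thm}

As in \cite{SZ}, foliation means that the leaves $M_{t}$ are closed hypersurfaces and that $\cU$ is the region between $M_{0}=M$ and $M_{T}$, on which $f$ has one sign. The sign of the ratio $\rho$ of $\mathbf W$ is discussed in Remark~\ref{rem:sign}.

The proof in \cite{SZ} selects an almost umbilic leaf with the co-area formula and applies \cite[Thm.~1.2]{DG21} to it. Nearly all of the work lies in that theorem. Its proof starts from an $L^{p}$-estimate for the oscillation of $S$, which comes from a Codazzi equation and elliptic $L^{p}$-theory. A compactness theorem for $W^{2,p}$-immersions and the rigidity theorem then give qualitative closeness to $\cW$. After that the hypersurface is written as a graph over $\cW$, the problem is linearized, and the kernel of the linearization is removed by a centering argument.

We keep the selection of a leaf and replace the rest. The point is that {\it $\nu$ already maps every closed hypersurface onto $\cW$}. So no parametrization has to be constructed, and it is enough to show that $\nu$ is uniformly close to a homothety.

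\begin{thm}\label{thm:umb}
Let $p>n\geq2$, $K\geq1$ and let $F$ be an elliptic integrand. There is a constant $C=C(n,F,p,K)$ such that for every closed, connected, oriented $C^{2}$-hypersurface $\Si\subset\bbR^{n+1}$ with
\[
\ti\mu(\Si)\leq K,\qquad \|S\|_{p,\Si}\leq K,
\]
one can find $\la\in\bbR$ and $b\in\bbR^{n+1}$ with
\begin{equation}\label{eq:homothety}
\max_{x\in\Si}\abs{\nu(x)-\la x-b}\leq C\|\So\|_{p,\Si}.
\end{equation}
If $\|\So\|_{p,\Si}\leq C^{-1}$, then $\la\neq0$ and $\mathbf W=\la^{-1}(\cW-b)$ satisfies
\[
\dist(\Si,\mathbf W)\leq C\|\So\|_{p,\Si}.
\]
\end{thm}

To prove \eqref{eq:homothety} we use that a vector field $X$ on a ball, whose derivative is almost a multiple of the identity, has increments $X(y)-X(z)$ almost parallel to $y-z$. One integration in $z$ then shows that $X$ is almost affine, and the affine map must almost be a homothety.

Several ingredients are taken from earlier work. The selection of a leaf is due to \cite{Scheuer,SZ}. The graph representation in Lemma~\ref{lem:graph} goes back to Langer \cite{Langer}, and patching local estimates over such graphs is the method of \cite{Perez,DG19,DG21}. Lemma~\ref{lem:flat} is a special case of the Korn-Poincar\'e inequalities for operators with finite-dimensional kernel \cite{Reshetnyak}. Our proof of it is modelled on the use of $\ip{X(y)-X(z)}{y-z}$ for the symmetric gradient, cf.~\cite{ACD}. Theorem~\ref{thm:umb} could also be deduced from the results of \cite{DG21}, and we do not recover their $W^{2,p}$-estimate, which is not needed here. Our contribution is the direct route through \eqref{eq:homothety}. None of the results just mentioned is assumed below.

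Section~\ref{sec:prelim} collects the required anisotropic geometry. Theorem~\ref{thm:umb} is proved in Section~\ref{sec:umb} and Theorem~\ref{thm:main} in Section~\ref{sec:level}.

\section{Anisotropic geometry}\label{sec:prelim}

Closed hypersurfaces are compact, embedded and without boundary. All $L^{p}$-norms refer to the Euclidean measures. The constant $C$ may grow from line to line, and in this section it depends only on $n$ and $F$.

\subsection*{The Wulff shape}
Let $\cW\subset\bbR^{n+1}$ be a smooth closed hypersurface with positive principal curvatures which encloses the origin. Its support function $F(z)=\max_{x\in\cW}\ip xz$ is positively $1$-homogeneous, and it is smooth and positive for $z\neq0$. We put $m_{F}=\min_{\bbS^{n}}F$. The map
\[
\Phi=(D^{\sharp}F)_{|\bbS^{n}}\colon\bbS^{n}\to\cW
\]
is the inverse of the Gauss map of $\cW$, see \cite[Sec.~2.5]{Schneider}. Thus $\Phi$ is onto, $\ip{\Phi(z)}{z}=F(z)$, and $d\Phi(z)$ is a symmetric, positive definite endomorphism of $z^{\perp}$. It follows that the $0$-homogeneous matrix field $D^{2}(\frac12F^{2})$ is positive definite as well.

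\subsection*{Hypersurfaces}
On a $C^{2}$-hypersurface $\Si$ with unit normal $\ti\nu$ and Euclidean Weingarten operator $\ti S=d\ti\nu$ we set
\[
\nu=\Phi\circ\ti\nu,\qquad S=d\nu=d\Phi(\ti\nu)\circ\ti S,\qquad H=\tr S,\qquad \So=S-\tfrac Hn\id.
\]
Note that $S$ maps $T_{x}\Si$ to itself. By compactness of $\bbS^{n}$,
\begin{equation}\label{eq:compare}
C^{-1}\abs{\ti S}\leq\abs S\leq C\abs{\ti S},\qquad C^{-1}\ti\mu(\Si)\leq\mu(\Si)\leq C\ti\mu(\Si).
\end{equation}

\subsection*{Level sets}
Let $f$ be of class $C^{2}$ with $Df\neq0$, and orient its level sets by $\ti\nu=D^{\sharp}f/\abs{D^{\sharp}f}$. The {\it $F$-Hessian} is the derivative of the vector field $D^{\sharp}(\frac12F^{2})(D^{\sharp}f)=F(D^{\sharp}f)\nu$, that is,
\[
\Hess f=D^{2}(\tfrac12F^{2})(D^{\sharp}f)\circ D^{2}f,\qquad
\Hesso f=\Hess f-\tfrac{1}{n+1}\tr(\Hess f)\id.
\]
For a vector $v$ tangent to a level set $\Si$, the product rule gives
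\[
(\Hess f)v=F(D^{\sharp}f)\,Sv+\del_{v}\big(F(D^{\sharp}f)\big)\,\nu.
\]
Let $\pi$ be the projection onto $T_{x}\Si$ along $\nu$. Its norm is at most $C$, because $\ip{\nu}{\ti\nu}\geq m_{F}$. Applying $\pi$, we see that $F(D^{\sharp}f)S$ and $\pi\circ\Hesso f_{|T_{x}\Si}$ differ by a multiple of the identity. They therefore have the same traceless part, and so
\begin{equation}\label{eq:pointwise}
\abs{\So}\leq C\,\frac{\abs{\Hesso f}}{\abs{D^{\sharp}f}}.
\end{equation}

\begin{rem}
We measure an endomorphism $A$ by its Euclidean norm, whereas \cite{SZ} uses $\sqrt{\tr A^{2}}$. Each of $S$, $\So$ and $\Hesso f$ has the form $A=PQ+c\id$, with $P,Q$ symmetric and the eigenvalues of $P$ in $[C^{-1},C]$. Then $P^{-1/2}AP^{1/2}$ is symmetric and has Euclidean norm $\sqrt{\tr A^{2}}$. Hence the two conventions agree up to a factor $C$.
\end{rem}

\section{Almost umbilicity}\label{sec:umb}

\subsection{Integration along segments}
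Let $B=B_{r}\subset\bbR^{n}$ be the open ball of radius $r$ around the origin and let $y\in B$. The map $z\mapsto y+t(z-y)$, $0<t\leq 1$, sends $B$ to a ball of volume $t^{n}\abs B$ contained in $B$. By H\"older's inequality on this smaller ball, a continuous $G$ satisfies
\begin{equation}\label{eq:segment}
\frac1{\abs B}\int_{B}\int_{0}^{1}\abs{G(y+t(z-y))}\,dt\,dz
\leq\int_{0}^{1}\frac{\|G\|_{p,B}}{(t^{n}\abs B)^{1/p}}\,dt
=\frac{p}{p-n}\,\frac{\|G\|_{p,B}}{\abs B^{1/p}}.
\end{equation}
For $G=Dv$ this bounds the difference between $v(y)$ and the mean of $v$, which gives Morrey's inequality
\begin{equation}\label{eq:morrey}
\osc_{B}v\leq C(n,p)\,r^{1-\frac np}\|Dv\|_{p,B},\qquad v\in C^{1}(B).
\end{equation}
The same estimate yields the key lemma.

\begin{lemma}\label{lem:flat}
Let $p>n\geq2$ and $X\in C^{1}(\overline B,\bbR^{n})$. Suppose that $DX=h\id+E$ with a continuous function $h$. Then there are $\la\in\bbR$ and $b\in\bbR^{n}$ with
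\[
\sup_{y\in B}\abs{X(y)-\la y-b}\leq C(n,p,r)\|E\|_{p,B}.
\]
\end{lemma}

\begin{proof}
Put $\ep=\|E\|_{p,B}$ and $(v\wedge w)^{ij}=v^{i}w^{j}-v^{j}w^{i}$. Integrate $DX$ along the segment from $y$ to $z$. The term $h\id$ contributes a multiple of $y-z$, so that
\[
\Lambda(y,z):=(X(y)-X(z))\wedge(y-z)=\int_{0}^{1}\big[E(y+t(z-y))(y-z)\big]\wedge(y-z)\,dt.
\]
From \eqref{eq:segment} we obtain
\begin{equation}\label{eq:Lambda}
\int_{B}\abs{\Lambda(y,z)}\,dz\leq C\ep\qquad\text{for every }y\in B.
\end{equation}

Given an index $i$, choose $j\neq i$, which is possible as $n\geq2$. Since $z^{j}$ and $z^{i}z^{j}$ have integral zero over $B$,
\begin{align*}
\int_{B}\Lambda^{ij}(y,z)z^{j}\,dz
={}&-X^{i}(y)\int_{B}(z^{j})^{2}\,dz\\
&+\int_{B}\big[X^{j}(z)(y^{i}-z^{i})-X^{i}(z)(y^{j}-z^{j})\big]z^{j}\,dz.
\end{align*}
The left hand side is bounded by $C\ep$ and the last integral is an affine function of $y$. Hence there are a matrix $A$ and a vector $b$ with
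\[
\abs{X(y)-Ay-b}\leq C\ep\qquad\text{for every }y\in B.
\]
Inserting this into \eqref{eq:Lambda} with $y=0$ gives $\int_{B}\abs{Az\wedge z}\,dz\leq C\ep$. This integral is a seminorm in $A$. It vanishes precisely if every nonzero vector is an eigenvector of $A$, that is, if $A\in\bbR\id$. It is thus a norm on the finite-dimensional space $\bbR^{n\times n}/\bbR\id$, and so $\abs{A-\la\id}\leq C\ep$ for some $\la\in\bbR$.
\end{proof}

\subsection{Local graphs}
For the rest of this section $\Si$ is as in Theorem~\ref{thm:umb}, and constants depend only on $n,F,p$ and $K$. Let $d$ be the intrinsic distance of the Euclidean metric on $\Si$ and $\Si_{\rho}(q)=\{x\in\Si\colon d(x,q)<\rho\}$.

\begin{lemma}\label{lem:graph}
There is a constant $r>0$ with the following property. Given $q\in\Si$, take Euclidean coordinates with origin $q$ and $T_{q}\Si=\bbR^{n}\times\{0\}$. Then $\Si$ contains the graph $\psi(y)=(y,u(y))$ of a function $u\in C^{2}(\overline B_{r})$ with
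\[
u(0)=0,\qquad\abs{Du}\leq1,\qquad\|D^{2}u\|_{p,B_{r}}\leq C,
\]
and there holds
\begin{equation}\label{eq:balls}
\psi(B_{\rho/2})\subset\Si_{\rho}(q)\subset\psi(B_{\rho}),\qquad 0<\rho\leq r.
\end{equation}
Furthermore, the intrinsic diameter of $\Si$ is at most $C$.
\end{lemma}

\begin{proof}
Consider functions $u\in C^{2}(B_{R})$ with $u(0)=0$ and $\abs{Du}\leq1$ whose graphs lie in $\Si$. They exist for small $R$. Any two of them agree on their common domain, since by the implicit function theorem the set where they agree is open as well as closed. So there is one with maximal $R\leq\diam\Si$.

The second fundamental form of its graph is $\pm D^{2}u/\sqrt{1+\abs{Du}^{2}}$. Hence $\abs{D^{2}u}\leq C\abs{\ti S}$, and \eqref{eq:compare} gives $\|D^{2}u\|_{p,B_{R}}\leq C$. As $Du(0)=0$, \eqref{eq:morrey} yields
\[
\abs{Du}\leq C_{1}R^{1-\frac np}\quad\text{on }B_{R}.
\]
Define $r$ by $C_{1}r^{1-n/p}=\frac12$ and suppose that $R\leq r$. Then the graph extends continuously to $\overline B_{R}$, stays in the closed set $\Si$, and over $\del B_{R}$ the tangent planes of $\Si$ have slope at most $\frac12$. The implicit function theorem extends $u$ to a larger ball with $\abs{Du}\leq1$, which contradicts maximality. Thus $R>r$.

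The first inclusion in \eqref{eq:balls} holds because $\psi$ stretches lengths by at most $\sqrt2$. The second holds because a curve in $\Si$ starting at $q$ can leave $\psi(B_{\rho})$ only through $\psi(\del B_{\rho})$, and hence only after length $\rho$.

Finally, suppose that two points have intrinsic distance at least $kr$. As $\Si$ is connected, there are $q_{0},\dots,q_{k}$ with $d(q_{0},q_{j})=jr$. The balls $\Si_{r/2}(q_{j})$ are disjoint, and by \eqref{eq:balls} each has area at least $\abs{B_{r/4}}$. So $(k+1)\abs{B_{r/4}}\leq K$, which bounds the diameter.
\end{proof}

\subsection{The anisotropic normal is almost a homothety}

\begin{proof}[Proof of Theorem~\ref{thm:umb}]
Put $\ep=\|\So\|_{p,\Si}$.

\smallskip
{\it Step 1: Local estimate.} We claim that for each $q\in\Si$ there is a map $L_{q}(x)=\la_{q}x+b_{q}$, $\la_{q}\in\bbR$, with
\begin{equation}\label{eq:local}
\abs{\nu-L_{q}}\leq C\ep\quad\text{on }\Si_{r}(q).
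\end{equation}
Maps of this form keep their form under a Euclidean change of coordinates, so we may use the coordinates of Lemma~\ref{lem:graph}. Let a prime denote the first $n$ components of a vector. The map $X=\nu\circ\psi$ satisfies $DX=S\,D\psi$. Since $\psi'(y)=y$, this gives
\[
DX'=\tfrac Hn\id+(\So\,D\psi)'.
\]
By Lemma~\ref{lem:flat} there are $\la_{q}\in\bbR$ and $b_{q}\in\bbR^{n}\times\{0\}$ such that
\[
w:=X-\la_{q}\psi-b_{q}\quad\text{satisfies}\quad\abs{w'}\leq C\ep\quad\text{on }B_{r}.
\]
It remains to control $w^{n+1}$. The derivatives $\del_{i}w=(S-\la_{q}\id)\del_{i}\psi$ are tangent to $\Si$, so they are orthogonal to $N=(-D^{\sharp}u,1)$. Therefore
\[
\del_{i}\ip wN=\ip{w}{\del_{i}N}=-\ip{w'}{\del_{i}D^{\sharp}u}.
\]
The right hand side has $L^{p}$-norm at most $C\ep$, and \eqref{eq:morrey} gives $\osc\ip wN\leq C\ep$. Consequently $w^{n+1}=\ip wN+\ip{w'}{D^{\sharp}u}$ also has oscillation at most $C\ep$. After adding $w^{n+1}(0)e_{n+1}$ to $b_{q}$ we have $\abs w\leq C\ep$ on $B_{r}$. In view of \eqref{eq:balls}, this proves \eqref{eq:local}.

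\smallskip
{\it Step 2: Global estimate.} Let $d(q,\bar q)\leq r/2$. Then \eqref{eq:local} gives $\abs{L_{q}-L_{\bar q}}\leq C\ep$ on $\Si_{r/2}(q)$. By \eqref{eq:balls}, this set contains $q$ and a point at Euclidean distance at least $r/8$ from $q$. Comparing the values at these two points, we get $\abs{\la_{q}-\la_{\bar q}}\leq C\ep$. As $\diam\Si\leq C$, it follows that
\[
\abs{L_{q}-L_{\bar q}}\leq C\ep\quad\text{on all of }\Si.
\]
Now fix $q_{0}\in\Si$. By the bound on the intrinsic diameter, any $x\in\Si$ can be reached from $q_{0}$ in at most $C$ steps of length at most $r/2$. Summing over these steps,
\[
\abs{\nu(x)-L_{q_{0}}(x)}\leq\abs{\nu(x)-L_{x}(x)}+\abs{L_{x}(x)-L_{q_{0}}(x)}\leq C\ep.
\]
This is \eqref{eq:homothety} with $\la=\la_{q_{0}}$ and $b=b_{q_{0}}$.

\smallskip
{\it Step 3: The Wulff sphere.} Suppose first that $\ti\nu$ is the exterior normal. For $e\in\bbS^{n}$ let $x_{e}$ maximize $\ip{\cdot}{e}$ on $\Si$. Then $\ti\nu(x_{e})=e$ and $\nu(x_{e})=\Phi(e)$, whence $\nu(\Si)=\cW$. Moreover, by \eqref{eq:homothety},
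\[
2m_{F}\leq F(e)+F(-e)=\ip{\nu(x_{e})-\nu(x_{-e})}{e}\leq\la\ip{x_{e}-x_{-e}}{e}+C\ep.
\]
Since $0\leq\ip{x_{e}-x_{-e}}{e}\leq C$, we conclude that $\la\geq C^{-1}$ once $\ep$ is below a constant. For the interior normal we let $x_{e}$ be a minimum point instead, and the same argument gives $\nu(\Si)=\cW$ and $\la\leq-C^{-1}$.

In both cases $x\mapsto\la^{-1}(\nu(x)-b)$ maps $\Si$ onto $\mathbf W=\la^{-1}(\cW-b)$. By \eqref{eq:homothety} it moves no point by more than $C\ep$, so $\dist(\Si,\mathbf W)\leq C\ep$.
\end{proof}

\section{Level-set stability}\label{sec:level}

It remains to find an almost umbilic leaf near $M$, for which we follow \cite{Scheuer,SZ}. Constants now depend only on $n,F,p$ and $C_{0}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions \eqref{eq:curv}, \eqref{eq:small} and \eqref{eq:concl} are unchanged by dilations of space and by multiplication of $f$ with a positive number. We may thus assume $\mu(M)=m=1$, so that $\abs{D^{\sharp}f}\geq1$ and $T\geq1$. Put
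\[
\delta=\|\Hesso f\|_{p,\cU}^{\frac p{p+1}}.
\]
We have to show that $\dist(M,\mathbf W)\leq C\delta$ if $\delta$ is below a constant. In particular we may assume $\delta<1$.

The $C^{1}$-vector field $Y=\pm D^{\sharp}f/\abs{D^{\sharp}f}^{2}$, taken with the sign of $f$, increases $\abs f$ at unit rate and has length at most $1$. Its flow therefore carries $M$ diffeomorphically onto $M_{t}$ in time $t$. So $M_{t}$ is connected and
\begin{equation}\label{eq:leafdist}
\dist(M,M_{t})\leq t.
\end{equation}
Let $a(t)=\ti\mu(M_{t})$. The first variation of area, H\"older's inequality, \eqref{eq:compare} and \eqref{eq:curv} give
\[
\frac{da}{dt}=\pm\int_{M_{t}}\frac{\tr\ti S}{\abs{D^{\sharp}f}}\,d\ti\mu\leq C\|S\|_{p,M_{t}}\,a^{1-\frac1p}\leq Ca^{1-\frac1p}.
\]
Thus $\frac{d}{dt}a^{1/p}\leq C$. As $a(0)\leq C$, all leaves $M_{t}$ with $0\leq t<1$ satisfy the hypotheses of Theorem~\ref{thm:umb} with the same $K=K(n,F,p,C_{0})$.

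By the co-area formula and \eqref{eq:pointwise},
\[
\int_{0}^{\delta}\|\So\|^{p}_{p,M_{t}}\,dt
\leq\int_{\cU}\abs{\So}^{p}\abs{D^{\sharp}f}\,dx
\leq C\int_{\cU}\frac{\abs{\Hesso f}^{p}}{\abs{D^{\sharp}f}^{p-1}}\,dx
\leq C\delta^{p+1}.
\]
Hence there is $s\in[0,\delta]$ with $\|\So\|_{p,M_{s}}\leq C\delta$. For $\delta=0$ this holds with $s=0$, by \eqref{eq:pointwise} and continuity. If $\delta$ is small enough, Theorem~\ref{thm:umb} provides a Wulff sphere $\mathbf W$ with $\dist(M_{s},\mathbf W)\leq C\delta$. Together with \eqref{eq:leafdist} we arrive at
\[
\dist(M,\mathbf W)\leq s+C\delta\leq C\delta.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:sign}
Step~3 shows that the ratio $\rho=\la^{-1}$ of $\mathbf W$ is positive if $D^{\sharp}f$ is an exterior normal of the leaves. This is the case for the torsion potential, to which the theorem is applied in \cite{SZ}. For even $F$ the sign of $\rho$ is irrelevant. Otherwise negative ratios have to be admitted when $D^{\sharp}f$ points inwards. Indeed, if $F^{0}$ is the $1$-homogeneous function with $\cW=\{F^{0}=1\}$, then $f(x)=\frac12(1-F^{0}(-x)^{2})$ has $\Hess f=-\id$ and vanishes on $-\cW$.
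\end{rem}

\end{document}
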